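\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\si}{\operatorname{si}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title[Curves with zero cobracket]{Cancellation in the Goldman--Turaev Lie bialgebra and the curves with zero cobracket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all closed curves on a compact oriented surface whose Turaev cobracket vanishes. Besides the powers of simple curves, they are exactly the curves $a^mb^n$, where $a$ and $b$ are simple curves that cross once. This completes the answer to a question of Turaev from 1991 and proves a classification proposed by Chas and Kabiraj. We also answer a question of Chas from 2004: if $\alpha$ is not a proper power and $m\neq n$ are non-zero integers, the number of terms in the Goldman bracket $[\alpha^m,\alpha^n]$ is $2|mn|$ times the self-intersection number of $\alpha$. Both results hold for closed surfaces as well as for surfaces with boundary. They rest on a description of cancellation: two terms of a bracket can cancel only in an immersed pair of pants, and two terms of a cobracket only in an immersed one-holed torus.
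\end{abstract}

\maketitle

\section{Introduction}

The non-trivial free homotopy classes of oriented closed curves on an oriented surface $\Sigma$ span a Lie bialgebra. Its bracket, due to Goldman \cite{Gol86}, is a signed sum over the crossings of two curves. Its cobracket $\delta$, due to Turaev \cite{Tur91}, is a signed sum over the self-crossings of one curve. Terms of these sums may cancel even when the curves are in minimal position, and this is the obstacle to reading intersection numbers from the algebra. The cobracket vanishes on powers of simple curves, and Turaev asked whether it vanishes on any other curve. Chas \cite{Cha04} found that it does: if $a$ and $b$ are simple curves crossing once, then $\delta(a^mb^n)=0$. Le Donne \cite{LeD08} proved that there are no such exceptions in genus zero. In positive genus the set of curves with zero cobracket has remained unknown, even on the one-holed torus.

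In this article we describe how two terms can cancel, and we use this description to determine that set. Our starting point is the paper of Ashton and Rivera \cite{AR26}, who cut the Goldman--Turaev Lie bialgebra along a separating curve with the aim of carrying results such as those of \cite{Cha04,CKr16} from surfaces with boundary to closed surfaces. We reach closed surfaces by a different route, passing to covers with free fundamental group of rank two.

Throughout, $\Sigma$ is a compact connected oriented surface with possibly empty boundary, and coefficients are integers. A \textit{nonpower} is a non-trivial class that is not a proper power. We write $\si(\alpha)$ for the minimal number of double points of a generic representative of $\alpha$. The \textit{number of terms} $\|x\|$ of a linear combination $x$ of classes, or of tensor products of classes, is the sum of the absolute values of its coefficients. Our main result is the following.

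\begin{thm}[Theorem \ref{classification}]\label{intro1}
A non-trivial free homotopy class on $\Sigma$ has zero Turaev cobracket if and only if it is a power of a simple curve, or it is $a^mb^n$, where $m,n\geq 2$ and $a,b$ are simple loops that meet only at their base point and cross there.
\end{thm}

For nonpowers, this statement was recently proposed by Chas and Kabiraj \cite[Section 1.2]{CKa26} on the evidence of computer experiments on the one-holed torus.

Having found her examples, Chas suggested that the bracket of a curve with its inverse should succeed where the cobracket fails, and should even count self-intersections. She asked the same question for any two distinct powers \cite[Section 1]{Cha04}. The answer is affirmative.

\begin{thm}[Theorem \ref{bracketcount}]\label{intro2}
If $\alpha$ is a nonpower and $m,n$ are distinct non-zero integers, then
\[\|[\alpha^m,\alpha^n]\|=2|mn|\si(\alpha).\]
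In particular, $[\alpha,\alpha^{-1}]$ has exactly $2\si(\alpha)$ terms.
\end{thm}

Chas and Krongold \cite{CKr10} proved this formula on surfaces with boundary when $m$ and $n$ are positive and one of them is at least $3$. Chas and Gadgil \cite{CG16} obtained it on all surfaces when one exponent is sufficiently large. Alonso, Paternain, Peraza and Reisenberger \cite{APPR22} showed that $[\alpha,\alpha^{-1}]\neq0$ for a non-simple nonpower on a surface with boundary, and Chas and Kabiraj \cite{CKa23} characterized simple curves through the bracket by hyperbolic geometry.

The case of proper powers in Theorem \ref{intro1} follows from the corresponding count for the cobracket.

\begin{thm}[Theorem \ref{cobracketcount}]\label{intro3}
If $\alpha$ is a nonpower and $k\geq2$, then $\|\delta(\alpha^k)\|=2k^2\si(\alpha)$.
\end{thm}

On surfaces with boundary, Chas and Krongold \cite{CKr16} proved this for $k\geq4$. They also proved non-vanishing for $k=3$ and tested it by computer for $k=2$. A different operation that computes $\si(\alpha)$, refining $\delta$, was given by Cahn \cite{Cah13}.

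All three theorems use the following description of cancellation. Fix a hyperbolic metric and compute the operations on closed geodesics.

\begin{thm}[Theorem \ref{cancellation}]\label{intro4}
If two terms of a Goldman bracket cancel, they already cancel on a cover of $\Sigma$ that is a pair of pants. If two terms of a Turaev cobracket cancel, they already cancel on a cover that is a one-holed torus.
\end{thm}

It was known that cancelling crossings have equal angles in every hyperbolic metric, by Kabiraj \cite{Kab18} for the bracket and by Chas and Kabiraj \cite{CKa26} for the cobracket. To prove Theorem \ref{intro4} we observe that two equal terms define a map from the closed surface of genus two to $\Sigma$. This map factors through a handlebody, and the hyperelliptic involution exchanges the two crossings. To deduce Theorem \ref{intro1} we merge the covers belonging to different crossings into one embedded one-holed torus, and then solve the problem there by combinatorics of words. Theorem \ref{intro2} combines Theorem \ref{intro4} with two classical theorems on one-relator groups. We classify individual curves only; we do not determine the linear combinations of curves that lie in the kernel of $\delta$.

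The paper is organized as follows. Section \ref{Sec:Groups} contains the group theory. In Section \ref{Sec:Cancel} we recall the Goldman--Turaev operations and prove Theorems \ref{intro2}, \ref{intro3} and \ref{intro4}. In Section \ref{Sec:Zero} we prove Theorem \ref{intro1}. The computation on the one-holed torus is carried out in the Appendix.

\section{Two-generator Subgroups of Surface Groups}\label{Sec:Groups}

\subsection{Conventions}\label{conventions}
If $\chi(\Sigma)\geq0$, every class is a power of a simple one and Theorems \ref{intro1}--\ref{intro3} are immediate. We therefore assume $\chi(\Sigma)<0$. We identify the interior of $\Sigma$ with $\HH/\pi$, where $\HH$ is the hyperbolic plane and $\pi\subset\mathrm{PSL}_2(\R)$ is a discrete group whose non-trivial elements are all hyperbolic. For a subgroup $K\leq\pi$ we put $\Sigma_K=\HH/K$.

Let $A_x$ be the oriented axis of $x\in\pi\setminus\{1\}$. We define $\epsilon(x,y)=\pm1$ to be the sign of the crossing of $A_x$ with $A_y$, and we put $\epsilon(x,y)=0$ if these axes are disjoint or have the same underlying line. We use the following standard facts; see \cite{FM12,LS77}.
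\begin{enumerate}
\item A finitely generated subgroup of $\pi$ is free or is the group of a closed orientable surface of genus at least two. So a subgroup with three generators is free, and a subgroup with four generators is free or of genus two.
\item If $\alpha$ is a nonpower, the stabilizer in $\pi$ of either endpoint of $A_\alpha$ is $\gen\alpha$.
\item A non-trivial $x\in K$ is a power of a simple curve on $\Sigma_K$ if and only if no $K$-translate of $A_x$ crosses $A_x$.
\item (Nielsen) An automorphism of a free group of rank two that acts trivially on homology is inner.
\item If $F\leq\pi$ is free of rank two, then $\Sigma_F$ is the interior of a one-holed torus or of a pair of pants. We say that $F$ has \textit{torus type} or \textit{pants type}. In torus type, every free basis is represented by two simple loops crossing once. In pants type, every simple closed geodesic lies on the boundary of the convex core, so it crosses no closed geodesic.
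\end{enumerate}
A \textit{basis element} of a free group is a member of some free basis.

\subsection{Two factorizations of one element}

\begin{thm}\label{twofactorizations}
Let $x,y,g,h\in\pi$, put $x'=gxg^{-1}$ and $y'=hyh^{-1}$, and suppose that $xy=x'y'$. Assume that $x$ and $y$ do not commute, and that $\epsilon(x,y)\neq0$ or $\epsilon(xy,yx)\neq0$. Let $F=\gen{x,y,g,h}$. Then the following hold.
\begin{enumerate}
\item $F$ is free of rank two. It is the fundamental group of a genus two handlebody on whose boundary $xy$ is represented by a simple closed curve.
\item There is an isometry $R$ of $\HH$ normalizing $F$ with $RxR^{-1}=x'^{-1}$ and $RyR^{-1}=y'^{-1}$. It preserves orientation if $F$ has torus type, and reverses it if $F$ has pants type.
\item Put $\sigma=1$ in torus type and $\sigma=-1$ in pants type. Then
\[\epsilon(x',y')=\sigma\,\epsilon(x,y),\qquad \epsilon(x'y',y'x')=-\sigma\,\epsilon(xy,yx).\]
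\end{enumerate}
\end{thm}

\begin{proof}
Let $S$ be the double of a pair of pants, a closed surface of genus two. Its fundamental group is
\[G=\gen{X,Y,X',Y',U,V\mid XY=X'Y',\ X'=UXU^{-1},\ Y'=VYV^{-1}},\]
where $\gen{X,Y}$ and $\gen{X',Y'}$ are the groups of the two halves, and $X$, $Y$, $XY$ represent their common boundary curves. Sending $X,Y,U,V$ to $x,y,g,h$ defines a surjection $\varphi\colon G\to F$.

Suppose that $F$ is not free. Then it has genus two, so $\varphi$ is an isomorphism because surface groups are Hopfian. It is then induced by a homeomorphism $S\to\Sigma_F$, and $x$, $y$, $xy$ are represented by disjoint simple curves on $\Sigma_F$. This forces $\epsilon(x,y)=\epsilon(xy,yx)=0$, contrary to the hypothesis. Hence $F$ is free and non-abelian. A free quotient of $G$ has rank at most two, and every surjection of $G$ onto a free group of rank two is induced by identifying $S$ with the boundary of a handlebody \cite[Lemmas 2.1 and 2.2]{LR02}. This proves (1). It also shows that $\ker\varphi$ is normally generated by two non-separating simple closed curves.

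Give $S$ a hyperbolic metric. Its hyperelliptic involution preserves orientation, acts by $-1$ on homology, and maps every non-separating simple closed geodesic to itself with the direction reversed \cite{HS89}. It therefore exchanges the two sides of each of $X$, $Y$, $XY$, and so it exchanges the two halves of $S$. Thus it induces an automorphism $\iota$ of $G$ that maps $\gen{X,Y}$ onto $\gen{X',Y'}$, and maps $X$ and $Y$ to conjugates of $X'^{-1}$ and $Y'^{-1}$ in that subgroup. By Nielsen's theorem we may compose $\iota$ with an inner automorphism to arrange that
\[\iota(X)=X'^{-1},\qquad \iota(Y)=Y'^{-1}.\]
The automorphism $\iota$ sends each of the two normal generators of $\ker\varphi$ to a conjugate of its inverse. So it descends to an automorphism $\bar\iota$ of $F$, which acts by $-1$ on $H_1(F)$.

We now use the classical symmetry of two-generator groups of isometries (compare \cite{Jor78}). In torus type, choose a basis of $F$ and let $R_0$ be the half-turn about the point where its two axes cross. In pants type, choose a basis of two boundary curves and let $R_0$ be the reflection in the common perpendicular of their axes. Conjugation by $R_0$ inverts both basis elements. By Nielsen's theorem again, $\bar\iota$ is conjugation by $R=fR_0$ for some $f\in F$. This proves (2).

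Conjugation by $R$ multiplies $\epsilon$ by $\sigma$, and inverting both arguments preserves $\epsilon$. This gives the first formula in (3). Moreover, $R$ conjugates $xy$ to $(y'x')^{-1}$ and $yx$ to $(x'y')^{-1}$. Hence $\epsilon(y'x',x'y')=\sigma\,\epsilon(xy,yx)$, which is the second formula.
\end{proof}

\subsection{Merging subgroups of rank two}
When $\pi$ is free, the next theorem is a special case of results of Louder \cite{Lou13} and Louder and Wilton \cite{LW22}. We give a proof by bending representations that also covers closed surfaces.

\begin{thm}\label{merging}
Let $\alpha\in\pi$ be a non-simple nonpower. Let $F_1,F_2\leq\pi$ be free subgroups of rank two that contain $\alpha$, and suppose that $\alpha$ is a basis element of neither. Then $J=\gen{F_1,F_2}$ is free of rank two.
\end{thm}

\begin{proof}
Suppose not. Then $J$ is free of rank three or four, or it has genus two. In each case it has a presentation with at least three more generators than relations, so every irreducible component of $\Hom(J,\SL_2\C)$ has dimension at least $9$. Let $\Gamma=F_1*_{\gen\alpha}F_2$. We show that the natural surjection $\Gamma\to J$ is an isomorphism.

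Regard $\Hom(J,\SL_2\C)$ as a closed subset of $\Hom(\Gamma,\SL_2\C)$, and let $\mathcal R\subset\Hom(\Gamma,\SL_2\C)$ be the open set where $\tr\rho(\alpha)\neq\pm2$. The function $\tr\rho(\alpha)$ is not constant on the irreducible $6$-dimensional variety $\Hom(F_2,\SL_2\C)$, so its level sets have dimension at most $5$. A level set for a value other than $\pm2$ maps equivariantly, by $\rho\mapsto\rho(\alpha)$, to a single conjugacy class of dimension $2$. The fibres of this map thus have dimension at most $3$. These are also the fibres of the restriction $\mathcal R\to\Hom(F_1,\SL_2\C)$. Hence $\dim\mathcal R\leq9$.

Lift the inclusion of $J$ in $\mathrm{PSL}_2(\R)$ to $\rho_0\colon J\to\SL_2\R$. Let $\mathcal V$ be an irreducible component of $\mathcal R\cap\Hom(J,\SL_2\C)$ through $\rho_0$. By the two dimension bounds, $\mathcal V$ is an irreducible component of $\mathcal R$. For $\rho\in\mathcal V$ and $\lambda\in\C$ such that $C=I+\lambda\rho(\alpha)$ is invertible, define $\rho^\lambda\in\mathcal R$ to be $\rho$ on $F_1$ and $C\rho\, C^{-1}$ on $F_2$. The pairs $(\rho,\lambda)$ form an irreducible variety, and its image contains $\mathcal V$ because $\rho^0=\rho$. So the image equals $\mathcal V$. In particular, every $\rho_0^\lambda$ factors through $J$.

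The map $\Gamma\to J$ is injective on $F_1$ and on $F_2$. If its kernel is non-trivial, it therefore contains an element
\[w=g_1h_1\cdots g_kh_k,\qquad k\geq1,\quad g_i\in F_1\setminus\gen\alpha,\quad h_i\in F_2\setminus\gen\alpha.\]
Choose coordinates in which $\rho_0(\alpha)=\mathrm{diag}(\mu,\mu^{-1})$. None of the $g_i$, $h_i$ fixes an endpoint of $A_\alpha$, so their matrices have non-zero off-diagonal entries. Conjugation by $C$ multiplies the upper right entry of a matrix by $\tau=(1+\lambda\mu)/(1+\lambda\mu^{-1})$ and the lower left entry by $\tau^{-1}$. Thus $\tr\rho_0^\lambda(w)$ is a Laurent polynomial in $\tau$ in which $\tau^k$ has coefficient
\[\prod_{i=1}^k\rho_0(g_i)_{21}\,\rho_0(h_i)_{12}\neq0.\]
But this trace equals $2$ for infinitely many $\tau$, a contradiction. Hence $J\cong\Gamma$.

By Shenitzer's theorem \cite{She55}, if an amalgam of two free groups over an infinite cyclic group is free, then the cyclic group is a free factor of one of them. So $J$ is not free. Then $\Sigma_J$ is closed of genus two, and Euler characteristic gives $J=\pi$. A non-trivial splitting of a closed orientable surface group over an infinite cyclic subgroup is induced by a simple closed curve \cite[Section 4.12]{ZVC80}. So $\alpha$ is simple, contrary to the hypothesis.
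\end{proof}

\subsection{Normal closures and roots}
We record three consequences of classical results. The first is a geometric form of Weinbaum's theorem \cite{Wei72}, which says that no non-empty proper subword of a cyclically reduced word lies in the normal closure of that word.

\begin{lem}\label{weinbaum}
Let $K\leq\pi$ be a finitely generated free subgroup, let $1\neq\alpha\in K$, and let $N$ be the normal closure of $\alpha$ in $K$. If $f\in K$ and $fA_\alpha$ crosses $A_\alpha$, then $f\notin N$.
\end{lem}

\begin{proof}
The surface $\Sigma_K$ deformation retracts onto an embedded rose. The preimage of the rose in $\HH$ is the Cayley tree of $K$ for some basis. After conjugating $\alpha$ and $f$ in $K$, we may assume that $\alpha$ is cyclically reduced. The axis $L$ of $\alpha$ in the tree has the same endpoints as $A_\alpha$. The endpoints of $L$ and $fL$ are linked, so these lines share a vertex. Hence $f\in\gen\alpha\, pq^{-1}\gen\alpha$ for proper, possibly empty, prefixes $p,q$ of $\alpha$. We have $p\neq q$ since $f\notin\gen\alpha$. So $pq^{-1}$ is conjugate to a non-empty proper subword of $\alpha$ or to the inverse of one, and Weinbaum's theorem applies.
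\end{proof}

\begin{lem}\label{lyndon}
Let $\alpha\in\pi$ be a nonpower and let $m,n$ be distinct non-zero integers. Suppose that $u,u',\gamma\in\pi$ satisfy
\begin{equation}\label{BS}
\alpha^m u\alpha^nu^{-1}=\gamma\,(\alpha^m u'\alpha^nu'^{-1})\,\gamma^{-1},
\end{equation}
and that $uA_\alpha$ and $u'A_\alpha$ both cross $A_\alpha$. Then $K=\gen{\alpha,u,u',\gamma}$ is free, and the normal closure $N$ of $\alpha$ in $K$ contains $\gamma$ and $u'u^{-1}$.
\end{lem}

\begin{proof}
Suppose that $K$ is not free. Then it has genus two, and $\alpha,u,u',\gamma$ form a basis of $H_1(K)$. The kernel of the commutator map $\Lambda^2H_1(K)\to[K,K]/[K,[K,K]]$ is generated by the symplectic class $\omega$, and $\omega\wedge\omega\neq0$. By \eqref{BS} this kernel contains
\[\big(nu-nu'-(m+n)\gamma\big)\wedge\alpha,\]
which is non-zero and has zero square. This is impossible, so $K$ is free.

Since $\alpha$ is not a proper power, Lyndon's identity theorem \cite{Lyn50} says that $N/[N,N]$ is a free $\Z[K/N]$-module of rank one, generated by the class of $\alpha$. Both sides of \eqref{BS} lie in $N$. Denoting images in $K/N$ by bars, we obtain
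\[m+n\bar u=m\bar\gamma+n\bar\gamma\bar u'\quad\text{in }\Z[K/N].\]
By Lemma \ref{weinbaum}, $\bar u\neq1$ and $\bar u'\neq1$. So each side involves two distinct group elements with the distinct coefficients $m$ and $n$. It follows that $\bar\gamma=1$ and $\bar u=\bar u'$.
\end{proof}

\begin{lem}\label{roots}
Let $F\leq\pi$ be the fundamental group of a genus two handlebody $H$, and let $1\neq z\in F$ be represented by a simple closed curve on $\partial H$. If $z$ is a proper power in $\pi$, then $z$ is a power of a basis element of $F$.
\end{lem}

\begin{proof}
Write $z=\alpha^k$, with $\alpha$ a nonpower in $\pi$ and $k\geq2$. Let $\xi=\alpha^j$, with $j\geq1$, generate $F\cap\gen\alpha$. Then $z$ is a power of $\xi$, and $\xi$ is not a proper power in $F$.

Suppose that $j\geq2$. Baumslag's theorem \cite{Bau65} says that if $\xi$ is neither a proper power nor a basis element of the free group $F$, then every free quotient of $F*_{\xi=\alpha^j}\gen\alpha$ has smaller rank than $F$. The quotient $\gen{F,\alpha}$ is non-abelian, and it is free since it has three generators. So $\xi$ is a basis element.

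Suppose that $j=1$, so that $z$ is a proper power in $F$. This case is known \cite{CG87}, and we recall the argument. If the complement of $z$ in $\partial H$ were incompressible in $H$, the handle addition lemma \cite{Jac84,CG87} would show that attaching a $2$-handle along $z$ gives an irreducible manifold. This manifold has boundary of positive genus, so it would be aspherical. But its fundamental group $\gen{F\mid\alpha^k}$ has torsion. Hence $z$ misses an essential disc of $H$, and so it lies in a proper free factor of $F$.
\end{proof}

\section{The Goldman--Turaev Lie Bialgebra and its Cancelling Terms}\label{Sec:Cancel}

\subsection{The operations on closed geodesics}
We write $|x|$ for the conjugacy class of $x\in\pi$, viewed as a free homotopy class, and we omit the bars inside $[-,-]$ and $\delta$. The Goldman bracket of two transverse curves is the sum, over their crossings, of the loop product at the crossing multiplied by its sign. For nonpowers $\alpha,\beta$ and non-zero integers $m,n$, computing on geodesics gives
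\begin{equation}\label{bracket}
[\alpha^m,\beta^n]=mn\sum_{u\in\gen\alpha\backslash\pi/\gen\beta}\epsilon(\alpha,u\beta u^{-1})\,|\alpha^mu\beta^nu^{-1}|;
\end{equation}
see \cite{Gol86,CG16}. When the two geodesics have the same image, one of them is first replaced by a parallel copy. The geodesic of a nonpower realizes its self-intersection number, if crossings are counted by pairs of branches. So for $\beta=\alpha$ the sum has $2\si(\alpha)$ non-zero summands, one for each ordered pair of crossing branches.

The Turaev cobracket of a generic curve is a sum over ordered pairs of crossing branches. Each pair contributes the tensor product of the two loops into which it cuts the curve, multiplied by its sign. To write this for a non-trivial $z\in\pi$, parametrize $A=A_z$ by arc length, so that $zA(t)=A(t+\ell)$. A \textit{splitting} of $z$ is a factorization $z=uv$ such that $u^{-1}A=A_{vu}$ crosses $A$, at a point $A(s)$, and
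\[uA(s)=A(t)\quad\text{with}\quad s<t<s+\ell.\]
The arcs $A[s,t]$ and $A[t,s+\ell]$ project to loops in the classes $|u|$ and $|v|$. Therefore
\begin{equation}\label{cobracket}
\delta(z)=\sum\epsilon(uv,vu)\,|u|\otimes|v|,
\end{equation}
where the sum is over the splittings of $z$ up to conjugation by $\gen z$. If $z=\alpha^k$, with $\alpha$ a nonpower and $k\geq1$, there are $2k^2\si(\alpha)$ summands. A generic perturbation of the $k$-fold geodesic has $k-1$ further double points, but their total contribution $\pm\sum_{j=1}^{k-1}(|\alpha^j|\otimes|\alpha^{k-j}|-|\alpha^{k-j}|\otimes|\alpha^j|)$ is zero; see \cite[Section 3]{CKa26}.

We say that two non-zero summands of \eqref{bracket}, or of \eqref{cobracket}, \textit{cancel} if their sum is zero.

\subsection{Where cancellation takes place}

\begin{thm}\label{cancellation}
Suppose that two summands of \eqref{bracket} or of \eqref{cobracket} cancel. Then there is a free subgroup $F\leq\pi$ of rank two such that the curves involved lift to closed curves on $\Sigma_F$, both crossings lift to crossings of these curves, and the two summands still cancel on $\Sigma_F$. The group $F$ has pants type in the case of the bracket and torus type in the case of the cobracket.
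\end{thm}

\begin{proof}
For the bracket, let the summands be indexed by $u$ and $u'$. Put $x=\alpha^m$ and $y=u\beta^nu^{-1}$, and choose $\gamma$ with $xy=\gamma(\alpha^mu'\beta^nu'^{-1})\gamma^{-1}$. Apply Theorem \ref{twofactorizations} with
\begin{equation}\label{conjugators}
g=\gamma,\qquad h=\gamma u'u^{-1}.
\end{equation}
The signs are opposite, so $\epsilon(x',y')=-\epsilon(x,y)$ and $\sigma=-1$.

For the cobracket, let the splittings be $z=uv=u'v'$. Then $u'=gug^{-1}$ and $v'=hvh^{-1}$ for some $g,h\in\pi$. Apply Theorem \ref{twofactorizations} with $x=u$ and $y=v$. Now $\epsilon(x'y',y'x')=-\epsilon(xy,yx)$, so $\sigma=1$.

In both cases $F$ contains $x,y,x',y'$ and the conjugating elements $g,h$, which gives the lifting statements.
\end{proof}

\subsection{Counting self-intersections}

\begin{thm}\label{bracketcount}
If $\alpha$ is a nonpower and $m,n$ are distinct non-zero integers, then $\|[\alpha^m,\alpha^n]\|=2|mn|\si(\alpha)$.
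\end{thm}

\begin{proof}
We must show that no two summands of \eqref{bracket} cancel when $\beta=\alpha$. Suppose that those indexed by $u$ and $u'$ do. Then \eqref{BS} holds for some $\gamma$. Let $K$ and $N$ be as in Lemma \ref{lyndon}. By \eqref{conjugators}, the group
\[F=\gen{\alpha^m,\ u\alpha^nu^{-1},\ \gamma,\ \gamma u'u^{-1}}\]
has pants type, and by Lemma \ref{lyndon} it is contained in $N$. The lines $A_\alpha$ and $uA_\alpha$ cross, and both are axes of elements of $F$. So the image of $A_\alpha$ in the pair of pants $\Sigma_F$ is not a simple closed geodesic. Hence $fA_\alpha$ crosses $A_\alpha$ for some $f\in F\leq N$. This contradicts Lemma \ref{weinbaum}.
\end{proof}

\begin{thm}\label{cobracketcount}
If $\alpha$ is a nonpower and $k\geq2$, then $\|\delta(\alpha^k)\|=2k^2\si(\alpha)$.
\end{thm}

\begin{proof}
Suppose that the summand of a splitting $\alpha^k=uv$ cancels with another, and let $F$ be the subgroup of torus type constructed in Theorem \ref{cancellation}. By Theorem \ref{twofactorizations}(1) and Lemma \ref{roots}, $\alpha^k$ is a power of a basis element of $F$. It is therefore a power of a simple curve on $\Sigma_F$. But $u\in F$ and $u^{-1}A_\alpha$ crosses $A_\alpha$, a contradiction.
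\end{proof}

\section{The Curves with Zero Cobracket}\label{Sec:Zero}

\begin{thm}\label{classification}
Let $1\neq z\in\pi$. Then $\delta(z)=0$ if and only if $z$ is a power of a simple curve, or $|z|=|a^mb^n|$, where $m,n\geq2$ and $a,b$ are simple loops that meet only at their base point and cross there.
\end{thm}

The proof has two parts. The first places the curve in an embedded one-holed torus.

\begin{prop}\label{localization}
Let $\alpha$ be a non-simple nonpower with $\delta(\alpha)=0$. Then $\alpha$ has a representative in an embedded $\pi_1$-injective one-holed torus $T\subset\Sigma$.
\end{prop}

\begin{proof}
Let $\alpha=u_jv_j$, for $1\leq j\leq 2\si(\alpha)$, be the splittings of $\alpha$ up to conjugation by $\gen\alpha$. Each summand of \eqref{cobracket} cancels with another. So Theorem \ref{cancellation} provides subgroups $F_j$ of torus type containing $u_j$ and $v_j$, and hence $\alpha$. The curve $\alpha$ is not simple on $\Sigma_{F_j}$, so it is not a basis element of $F_j$. Nor is it a basis element of a free group containing $F_j$, since a free factor of a group is a free factor of every subgroup that contains it. Repeated application of Theorem \ref{merging} now shows that the group $P$ generated by all the $F_j$ is free of rank two.

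We claim that $P$ has torus type. Write $A=A_\alpha$, and choose $j$ so that the length $t-s$ of the arc $A[s,t]$ belonging to $u_j$ is minimal. This arc projects to an embedded loop, so $u=u_j$ is simple on $\Sigma$ and hence on $\Sigma_P$. Let $g$ and $R$ be as in Theorem \ref{twofactorizations} for $F_j$. The isometry $g^{-1}R$ preserves orientation and conjugates $u$ to $u^{-1}$, so it is a half-turn about a point of $A_u$. It normalizes $F_j$. Hence the limit set of $F_j$, and with it that of $P$, has points on both sides of $A_u$. So $u$ is a simple curve on $\Sigma_P$ that is not on the boundary of the convex core, which proves the claim.

Next, $P$ contains every $f\in\pi$ such that $f^{-1}A$ crosses $A$. Indeed, let $A(s)$ be the crossing point and write $fA(s)=A(t)$. Then $t-s\notin\ell\Z$, because $f\notin\gen\alpha$. So $\alpha^if$ is the first factor of a splitting for some $i$, and $f\in\gen\alpha u_j\gen\alpha$ for some $j$.

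Take a regular neighbourhood of the closed geodesic of $\alpha$ in $\Sigma$ and add its complementary discs. The result is a $\pi_1$-injective subsurface $M$. Its fundamental group $Q$ is the stabilizer of the component of $\bigcup_{f\in\pi}fA$ that contains $A$. Any line in this component is joined to $A$ by a chain of lines in which consecutive ones cross. By the previous paragraph, $Q\leq P$. So $M$ lifts to an embedded $\pi_1$-injective subsurface of the one-holed torus $\Sigma_P$. As $Q$ is non-abelian, $\chi(M)=-1$.

If $M$ is a one-holed torus, take $T=M$. Otherwise $M$ is a pair of pants. Among three disjoint non-contractible simple curves on a one-holed torus, two are isotopic. So two boundary curves of $M$ are freely homotopic, as unoriented curves, in $\Sigma_P$ and hence in $\Sigma$. They bound an annulus in $\Sigma$, and this annulus does not contain $M$ because $Q$ is non-abelian. Its union with $M$ is the required one-holed torus.
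\end{proof}

The second part is the case of the one-holed torus itself. It is proved in the Appendix.

\begin{prop}\label{torus}
Let $\Sigma$ be a one-holed torus and let $\alpha$ be a non-simple nonpower with $\delta(\alpha)=0$. Then $\alpha$ is conjugate to $a^mb^n$ for some basis $(a,b)$ of $\pi$ and some $m,n\geq2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{classification}]
Powers of simple curves have zero cobracket by \eqref{cobracket}. If $a$ and $b$ are simple and cross once, then $[a^m,b^n]=\pm mn\,|a^mb^n|$. The kernel of the cobracket of a Lie bialgebra is a Lie subalgebra, so $\delta(a^mb^n)=0$. These are the examples of \cite{Cha04}.

Conversely, suppose that $\delta(z)=0$ and that $z$ is not a power of a simple curve. By Theorem \ref{cobracketcount}, $z$ is a nonpower. By Proposition \ref{localization}, it lies in an embedded $\pi_1$-injective one-holed torus $T$. Since $\partial T$ is connected, two curves in $T$ that are freely homotopic in $\Sigma$ are freely homotopic in $T$. So the cobracket of $z$ computed in $T$ is also zero. Proposition \ref{torus}, applied to $T$, finishes the proof.
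\end{proof}

\begin{cor}
Suppose that a non-trivial class $z$ is null-homologous, or has no representative in an embedded one-holed torus. Then $\delta(z)=0$ if and only if $z$ is a power of a simple curve.
\end{cor}

\begin{proof}
The curve $a^mb^n$ lies in a regular neighbourhood of $a\cup b$, and its algebraic intersection number with $a$ is $\pm n$.
\end{proof}

In genus zero this is Le Donne's theorem \cite{LeD08}, which we have not used.

\section{Appendix}\label{Sec:Appendix}

We prove Proposition \ref{torus}. Throughout, $\Sigma$ is a one-holed torus and $\alpha$ is a non-simple nonpower with $\delta(\alpha)=0$. Given a basis $(a,b)$ of $\pi$, we write $\bar a=a^{-1}$ and $\bar b=b^{-1}$, and we regard conjugacy classes as reduced cyclic words. The symbol $\sim$ denotes conjugacy.

Every basis is carried by an embedded rose in $\Sigma$, whose preimage in $\HH$ is the Cayley tree. Reversing the orientation of $\Sigma$ only changes the sign of $\delta$. So we may always assume that the edges $a,b,\bar a,\bar b$ leave each vertex in counterclockwise order, and we picture them pointing east, north, west and south.

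\subsection{Terms with a given first factor}\label{siderule}
We first put the combinatorial formula of \cite{Cha04} in the form we need. Let $L$ be the axis of $\alpha$ in the tree, parametrized so that $\alpha L(t)=L(t+\ell)$, where $\ell$ is now the length of the cyclic word. Call $u\in\pi$ a \textit{segment} of $\alpha$ if $uL(s)=L(t)$ for some $s,t$ with $0<t-s<\ell$. These inequalities then hold at every point $L(s)$ of $L\cap u^{-1}L$. Indeed, this set is connected, $t-s$ varies continuously on it, and $t-s\in\ell\Z$ would force $u\in\gen\alpha$.

Represent $\alpha$ by a generic curve that follows its reduced word near the rose and crosses itself only near the vertex. Each ordered pair of crossing branches lifts to a crossing of the lifts along $L$ and $u^{-1}L$, for a segment $u$ that is unique up to conjugation by $\gen\alpha$. All crossings of these two lifts contribute the same tensor, and their signs add up to $\epsilon(\alpha,u^{-1}\alpha u)$. Hence
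\begin{equation}\label{treeformula}
\delta(\alpha)=\sum_u\epsilon(\alpha,u^{-1}\alpha u)\,|u|\otimes|u^{-1}\alpha|,
\end{equation}
where the sum is over segments up to conjugation by $\gen\alpha$.

Let $u$ be a segment and let $L_u$ be its axis in the tree. The path from $L(s)$ to $uL(s)$ runs forward along $L_u$ for one translation length of $u$. So $L$ shares with $L_u$ a positively directed interval of at least that length. Let $\xi^-$ and $\xi^+$ be the initial and terminal endpoints of $L$. By considering when the endpoints of $L$ and $uL$ are linked, we obtain the following rules.
\begin{enumerate}
\item[(R1)] If $\xi^-$ and $\xi^+$ are on opposite sides of $L_u$, the coefficient of $u$ in \eqref{treeformula} is zero.
\item[(R2)] Suppose that they are on the same side, and order the arc of $\partial\HH$ on that side so that $u$ moves points forward. Then $\xi^-<\xi^+$, and the coefficient is non-zero exactly when $u\xi^-<\xi^+$. This holds whenever the shared interval is longer than the translation length of $u$.
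\item[(R3)] The sign of a non-zero coefficient depends only on whether $\xi^\pm$ lie to the left or to the right of $L_u$, and the two sides give opposite signs.
\end{enumerate}

\subsection{Syllables}
Since $\alpha$ is not conjugate to a power of $a$, its reduced cyclic word has the form
\[\alpha= b^{e_1}a^{n_1}b^{e_2}a^{n_2}\cdots b^{e_r}a^{n_r},\qquad r\geq1,\quad e_i=\pm1,\quad n_i\in\Z,\]
with indices modulo $r$. The $i$th \textit{syllable} is $b^{e_i}a^{n_i}b^{e_{i+1}}$, and $n_i$ is its \textit{exponent}. There are four types:
\[ba^nb\ \ (\textit{rising}),\qquad \bar ba^n\bar b\ \ (\textit{falling}),\qquad ba^n\bar b\ \ (\textit{cap}),\qquad \bar ba^nb\ \ (\textit{cup}).\]
Caps and cups are called \textit{turning}, and their exponents are non-zero. Inverting $a$ changes the signs of all exponents. Inverting $b$ exchanges caps with cups, and rising with falling syllables. The \textit{twist} replaces the basis $(a,b)$ by $(a,ba)$. It preserves the type of every syllable and the exponent of every turning syllable. It lowers rising exponents by one and raises falling exponents by one.

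For $n_i\geq1$, let $\alpha^{(i)}$ be the class obtained by replacing $n_i$ with $n_i-1$. The segments conjugate to $a$ correspond to the syllables with $n_i\geq1$. So the terms of \eqref{treeformula} with first factor $|a|$ give
\begin{equation}\label{Da}
\sum_{\text{caps},\ n_i\geq1}\eta_i\,\alpha^{(i)}=\sum_{\text{cups},\ n_i\geq1}\eta_i\,\alpha^{(i)},
\end{equation}
where $\eta_i\in\{0,1\}$ is determined by (R2). In particular $\eta_i=1$ if $n_i\geq2$.

\begin{lem}\label{turning}
In every basis the following hold.
\begin{enumerate}
\item Every turning syllable has exponent $\pm1$.
\item Two consecutive turning syllables have the same exponent.
\end{enumerate}
\end{lem}

\begin{proof}
If (1) fails, we may assume after inverting $a$ that some turning syllable has exponent at least $2$. The terms of \eqref{Da} that still have $r$ letters $b^{\pm1}$ are exactly those that come from such syllables. In the terms on the left, the sum of the exponents of the caps is one less than in $\alpha$. In the terms on the right it is the same as in $\alpha$. So the two sides differ, a contradiction.

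If (2) fails, we may assume after inverting generators that $L$ contains the word $ba\bar b\bar ab$. If $r=2$, then $\alpha$ is the boundary curve $c=ba\bar b\bar a$, which is simple. So $r\geq3$ and $\ell>4$. Then a conjugate of $c$ is a segment whose axis shares at least five edges with $L$. The limit set of $\pi$ lies on one side of the axis of $c$, and on the same side for every conjugate of $c$. By (R2) and (R3), the sum \eqref{treeformula} has a non-zero term with first factor $|c|$, and all such terms have the same sign. This contradicts $\delta(\alpha)=0$.
\end{proof}

Suppose that $r\geq3$ and that the $i$th syllable is turning with exponent $1$. Then $\alpha^{(i)}$ is obtained by merging this syllable and its two neighbours into the single syllable
\[b^{e_{i-1}}a^{n_{i-1}+n_{i+1}}b^{e_{i+2}}.\]
The resulting word is reduced unless the merged syllable is turning with exponent $0$. Call the $i$th syllable \textit{active} if it is turning with exponent $1$, and either it has a turning neighbour or $n_{i-1}+n_{i+1}>0$. For an active cap, Lemma \ref{turning} leaves the following mergers, with exponents in parentheses:
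\begin{align*}
\text{rising}(p),\ \text{cap}(1),\ \text{falling}(q)&\longmapsto\text{cap}(p+q),\qquad p+q>0,\\
\text{rising}(p),\ \text{cap}(1),\ \text{cup}(1)&\longmapsto\text{rising}(p+1),\\
\text{cup}(1),\ \text{cap}(1),\ \text{falling}(q)&\longmapsto\text{falling}(q+1),\\
\text{cup}(1),\ \text{cap}(1),\ \text{cup}(1)&\longmapsto\text{cup}(2).
\end{align*}
The list for an active cup is obtained by inverting $b$.

\begin{lem}\label{active}
In every basis with $r\geq3$,
\begin{equation}\label{balance}
\sum_{\text{active caps}}\alpha^{(i)}=\sum_{\text{active cups}}\alpha^{(i)}.
\end{equation}
\end{lem}

\begin{proof}
We show that \eqref{balance} is the part of \eqref{Da} made of words with exactly $r-2$ letters $b^{\pm1}$. By symmetry it is enough to consider a cap $i$ of exponent $1$, with corresponding segment $u$. Read from the vertex at the end of the letter $a$ of this cap, the rays to $u\xi^-$ and to $\xi^+$ begin with
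\[\bar b\,a^{-n_{i-1}}b^{-e_{i-1}}\qquad\text{and}\qquad\bar b\,a^{n_{i+1}}b^{e_{i+2}},\]
respectively. The cyclic order at the vertices shows that, after the common edge $\bar b$, rays are ordered according to their prefixes by
\[\bar ab\ <\ a^j\bar b\ <\ a^{j+1}\bar b\ <\ ab\qquad(j\in\Z).\]
A turning neighbour of the cap is a cup of exponent $1$. If the preceding syllable is such a cup, the first ray has prefix $\bar ab$. If the following one is, the second ray has prefix $ab$. A neighbour that is not turning gives a prefix of the form $a^j\bar b$. So $u\xi^-<\xi^+$ whenever some neighbour is turning.

If neither neighbour is turning, then $u\xi^-<\xi^+$ when $n_{i-1}+n_{i+1}>0$, and $u\xi^->\xi^+$ when $n_{i-1}+n_{i+1}<0$. When $n_{i-1}+n_{i+1}=0$, the word $\alpha^{(i)}$ reduces further and has fewer than $r-2$ letters $b^{\pm1}$.
\end{proof}

\subsection{Choosing a basis}

\begin{lem}\label{goodbasis}
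In some basis, $\alpha$ has two consecutive turning syllables.
\end{lem}

\begin{proof}
We first find a basis in which some generator occurs with both signs. Suppose that there is none, and choose a basis in which $\alpha$ is a positive word of minimal length. This word involves both letters. If it did not contain $b^2$, the twist would give a shorter positive word. So it contains $b^2$, and by symmetry it contains $a^2$. After the twist it has a syllable of exponent $-1$ and one of positive exponent, a contradiction. Hence, after exchanging the generators if necessary, $\alpha$ has a cup in some basis.

Now suppose that the lemma is false. Invert $a$ if necessary, so that the cup has exponent $1$. The next syllable is rising, and a power of the twist makes its exponent $0$. So the periodic word along $L$ contains a subword
\[\bar b\,w\,y,\qquad y\in\{\bar a,\bar b\},\]
where $w$ is a positive word of length at least $3$ that begins with $ab$. Among all bases and all such subwords, choose one with $w$ as short as possible.

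Suppose that $w$ begins with $aba$. The syllable after the cup $\bar bab$ is rising, so
\[w=a\,ba^{p_1}ba^{p_2}\cdots ba^{p_j},\qquad j\geq2,\quad p_1\geq1.\]
Apply the twist. The cup is unchanged, $p_1$ decreases by one, and none of the following $j-1$ exponents increases. The last of these syllables is a cap or has negative exponent, and this remains true. So the maximal positive word after $\bar b$ is now shorter than $w$, and it begins with $aba^{p_1-1}b$. This contradicts minimality.

Otherwise $w$ begins with $ab^s$, where $s\geq2$ is maximal. We now form syllables with the roles of $a$ and $b$ exchanged. By Lemma \ref{turning}(1), the letter after $ab^s$ is $a$. Apply the twist with the roles exchanged, which replaces $a$ by $ab$. The letter $\bar b$ before $w$ belongs to a rising syllable or a cup of negative exponent, and this exponent stays negative. As in the previous case, the maximal positive word after $\bar b$ becomes shorter. It begins with $ab^{s-1}a$, which again contradicts minimality.
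\end{proof}

We use a simple invariant to compare cyclic words. Consider a cyclic sequence of integers $(x_i)$ in which at least one position is marked, and put
\[\Phi=\sum_{i\text{ unmarked}}x_id_i,\]
where $d_i$ is the distance back from $i$ to the nearest marked position. If two consecutive positions are unmarked, then moving one unit from the first to the second increases $\Phi$ by one. A first consequence is a weak form of Pirillo's characterization of Christoffel words \cite{Pir99}.

\begin{lem}\label{rotation}
Let $k\geq2$. If the integer sequences $(x_1+1,x_2,\dots,x_k)$ and $(x_1,\dots,x_{k-1},x_k+1)$ agree up to rotation, then $x_1=x_k$ and every $x_i$ lies in $\{x_1,x_1+1\}$.
\end{lem}

\begin{proof}
Comparing the multisets of entries gives $x_1=x_k$. In both sequences mark the entries outside $\{x_1,x_1+1\}$. The first sequence is obtained from the second by moving a unit from position $k$ to position $1$, and these positions are unmarked. If any position were marked, the two values of $\Phi$ would differ.
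\end{proof}

\begin{lem}\label{normalform}
In some basis,
\[\alpha\sim ba\bar ba\cdot ba^{p_1}\cdots ba^{p_k},\qquad k\geq0.\]
If $k\geq2$, then $(p_1+1,p_2,\dots,p_k)$ and $(p_1,\dots,p_{k-1},p_k+1)$ agree up to rotation.
\end{lem}

\begin{proof}
Call a cap followed immediately by a cup a \textit{step}. By Lemmas \ref{goodbasis} and \ref{turning}, there is a basis in which $\alpha$ has a step whose two exponents are $1$. If $r\leq3$ there is nothing more to prove, so let $r\geq4$.

We claim that no three consecutive syllables are turning. Otherwise, after inverting generators, we find a cup, a cap and a cup in a row, all of exponent $1$. The cap contributes to the left side of \eqref{balance} a word that has two fewer turning syllables than $\alpha$ and has a cup of exponent $2$. A word on the right with two fewer turning syllables comes from a cup with a turning neighbour. Its merged syllable is not a cup, so all its cups have exponent $\pm1$. This contradicts \eqref{balance} and proves the claim.

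Thus both neighbours of a step are rising. By the list of mergers, the terms of \eqref{balance} with fewer steps than $\alpha$ are exactly those that come from steps of exponent $1$. For such a step $j$, let $\alpha_j^-$ be the word obtained by deleting its two syllables and adding $1$ to the preceding exponent. Let $\alpha_j^+$ be the word obtained by adding $1$ to the following exponent instead. The cap of the step contributes $\alpha_j^-$ and the cup contributes $\alpha_j^+$, so
\begin{equation}\label{steps}
\sum_j\alpha_j^-=\sum_j\alpha_j^+.
\end{equation}
These sums are non-empty.

Suppose that $\alpha$ has more than two turning syllables. Then every $\alpha_j^\pm$ has a turning syllable. Mark its turning syllables and apply $\Phi$ to its cyclic sequence of exponents. The two neighbours of a step are distinct since $r\geq4$, and they become consecutive when the step is deleted. Hence $\Phi(\alpha_j^+)=\Phi(\alpha_j^-)+1$ for every $j$, contradicting \eqref{steps}. So $\alpha$ consists of one step and rising syllables, and \eqref{steps} is the assertion about rotations.
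\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Proposition \ref{torus}]
Take the form given by Lemma \ref{normalform}. If $k\geq1$, apply a power of the twist to arrange that $p_1=0$. If all the $p_i$ vanish, then
\[\alpha\sim ba\bar bab^k\sim(a\bar b)^2\,b^{k+2}.\]
Since $(a\bar b,b)$ is a basis, this is the required form.

Otherwise $k\geq2$, and Lemma \ref{rotation} shows that $p_1=p_k=0$ and that all $p_i$ lie in $\{0,1\}$. So we can write
\[ba^{p_1}\cdots ba^{p_k}b=b^{s_1}ab^{s_2}\cdots ab^{s_h},\qquad h\geq2,\quad s_1,s_h\geq2,\quad s_i\geq1,\]
and then $\alpha\sim\bar b\,ab^{s_1}\cdots ab^{s_h}\,a$. In these terms, the rotation property of Lemma \ref{normalform} says that
\[ab^{s_1-1}ab^{s_2}\cdots ab^{s_h}\sim ab^{s_1}\cdots ab^{s_{h-1}}ab^{s_h-1}.\]
Apply Lemma \ref{rotation} to the numbers $-s_i$. We find that $s_1=s_h$ and, calling this number $s$, that every $s_i$ is $s$ or $s-1$.

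Put $c=ab^{s-1}$, so that $(c,b)$ is a basis. Each factor $ab^{s_i}$ equals $cb$ or $c$, and the first and last equal $cb$. Since $a=c\bar b^{\,s-1}$, we obtain
\[\alpha\sim\bar b^{\,s}\,c\,b\,c^{q_1}b\cdots c^{q_j}b\,c,\qquad s\geq2,\quad j\geq1,\quad q_i\geq1.\]
In the basis $(c,b)$ this word has exactly one cap and one cup, both of exponent $1$. Each has a falling neighbour of exponent $0$ and a rising neighbour of positive exponent, so both are active. Lemma \ref{active} gives
\[\bar b^{\,s-1}\,c\,b\,c^{q_1}\cdots b\,c^{q_j}\ \sim\ \bar b^{\,s-1}\,c^{q_1}b\cdots c^{q_j}b\,c.\]
Both words are cyclically reduced and have a single block of letters $\bar b$. Hence $(1,q_1,\dots,q_j)=(q_1,\dots,q_j,1)$, and every $q_i$ equals $1$. Therefore
\[\alpha\sim\bar b^{\,s}(cb)^{j+1}c\sim\bar b^{\,s+1}(cb)^{j+2}.\]
Since $(\bar b,cb)$ is a basis, the proof is complete.
\end{proof}

\end{document}
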